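\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\spec}{spec}
\newcommand{\e}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[SYK model with finite variance]{Spectrum of the SYK model under the optimal moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Tian and Wei found the limiting eigenvalue density of the SYK model when the couplings have moments of all orders. The limit is compactly supported when the interaction order is at least of order $\sqrt n$. In this whole range we prove that the density converges to their limit, with no outlying eigenvalues, if and only if the couplings have mean $0$ and variance $1$. The main step is a Khintchine inequality without dimensional factor: a weighted sum of random Majorana monomials has operator norm comparable to the Euclidean norm of the weights, whatever their number and sizes.
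\end{abstract}
\maketitle

\section{Introduction}
The Sachdev--Ye--Kitaev (SYK) model \cite{SY,K} is a random Hamiltonian in which $n$ Majorana fermions interact in groups of $q_n$. Its global density was determined by Feng, Tian and Wei \cite{FTW}, following work of Erd\H{o}s and Schr\"oder \cite{ES} on quantum spin glasses. They asked whether the largest eigenvalue tends to the edge of the limiting density when that density has compact support, and He \cite{He} recently proved this for Gaussian couplings. For Wigner matrices, the theorem of Bai and Yin \cite{BY} says exactly which entry distributions produce no outliers: a fourth moment is needed. Here we find the exact condition for the SYK model. It is a second moment.

\subsection{SYK model}
Let $n$ and $q=q_n$ be even with $2\le q\le n/2$. Let $\psi_1,\dots,\psi_n$ be Hermitian matrices of size $L_n=2^{n/2}$ with $\psi_i\psi_j+\psi_j\psi_i=2\delta_{ij}$. Write $I_n$ for the family of $q$-subsets of $[n]=\{1,\dots,n\}$, and $N=\binom nq$. For $R=\{i_1<\dots<i_q\}$ put $\Psi_R=i^{q/2}\psi_{i_1}\cdots\psi_{i_q}$. These are Hermitian involutions, orthonormal for $L_n^{-1}\Tr$, and $\Psi_R\Psi_{R'}=(-1)^{|R\cap R'|}\Psi_{R'}\Psi_R$. The Hamiltonian is
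\[
H=N^{-1/2}\sum_{R\in I_n}J_R\Psi_R ,
\]
where the $J_R$ are independent copies of a real random variable $J$. Nothing is assumed about the joint law of the couplings for different $n$.

\subsection{Global density and extreme eigenvalues}
Let $\rho_n$ be the empirical distribution of the eigenvalues of $H$, and suppose $q_n^2/n\to a\in[0,\infty]$. Let $\rho_\infty$ be the symmetric law whose $2k$-th moment is $\sum_\pi (e^{-2a})^{\mathrm{cr}(\pi)}$, where $\pi$ runs over the pairings of $[2k]$ and $\mathrm{cr}$ counts crossings. It is Gaussian for $a=0$ and semicircular for $a=\infty$. For $a>0$ its support is $[-E_a,E_a]$, where
\[
E_a=2/\sqrt{1-e^{-2a}}.
\]
We shall use two earlier results.
\begin{itemize}
\item If $\e J=0$, $\e J^2=1$ and all moments of $J$ are finite, then $\rho_n\to\rho_\infty$ weakly, almost surely \cite[Theorem 1]{FTW}.
\item If $J$ is standard Gaussian and $a>0$, then $\sum_n\pr(|\lambda_{\max}(H)-E_a|>\varepsilon)<\infty$ for every $\varepsilon>0$ \cite[Theorem 1.3(ii) and Lemma 2.1]{He}.
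\end{itemize}
Our main result is the second part of the following theorem.

\begin{thm}\label{main1}
Let the law of $J$ be independent of $n$, and let $q_n^2/n\to a\in[0,\infty]$.\\
1. If $\e J=0$ and $\e J^2=1$, then $\rho_n\to\rho_\infty$ in probability for the Wasserstein distance $W_2$. This convergence is almost sure if and only if $N^{-1}\sum_RJ_R^2\to1$ almost surely.\\
2. Let $a\in(0,\infty]$. Then
\begin{equation}\label{strong}
\rho_n\to\rho_\infty\ \text{weakly}\quad\text{and}\quad \spec(H)\to[-E_a,E_a]\ \text{in Hausdorff distance}
\end{equation}
hold in probability if and only if $\e J=0$ and $\e J^2=1$.\\
3. If $a\in(0,\infty]$, $\e J=0$, $\e J^2=1$ and $\e J^2\log^2(2+|J|)<\infty$, then \eqref{strong} holds almost surely.
\end{thm}

\begin{rem}
Part 3 needs some hypothesis beyond finite variance. Take $q_n=2\lfloor\sqrt n\rfloor$ and independent Hamiltonians. For $i^2\le n<(i+1)^2$, the values of $N$ are within a constant factor of their maximum $M_i$. Let $J^2$ have an atom of mass $i^{-2}/M_i$ at $100M_i$ for all large $i$, which is compatible with $\e J^2=1$. Since $\|H\|\ge N^{-1/2}\max|J_R|$, the Borel--Cantelli lemma gives $\|H\|\ge10>E_a$ infinitely often.
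\end{rem}

\subsection{Operator norm}
Part 1 follows from \cite{FTW} by a routine truncation. Part 2 requires that truncation be harmless for the operator norm, which is the content of the next theorem.

\begin{thm}\label{main2}
For every $a_0>0$ there is a constant $C$ such that the following holds for all even $n,q$ with $\sqrt{a_0n}\le q\le n/2$. If $R_j$ are uniform in $I_n$ and $\epsilon_j$ are uniform signs, all independent, then for every $m$ and every $b\in\mathbb R^m$,
\begin{equation}\label{khin}
\e\Big\|\sum_{j=1}^m b_j\epsilon_j\Psi_{R_j}\Big\|^2\le C\sum_{j=1}^m b_j^2 .
\end{equation}
Moreover, $\e J^2\le \e\|H\|^2\le C\,\e J^2$ for every centered $J$.
\end{thm}

Here the law of $J$ may depend on $n$, so the theorem covers sparse SYK models at every level of sparsity. The range of $q$ is optimal, because $\rho_\infty$ has unbounded support when $a=0$.

The noncommutative Khintchine inequality gives \eqref{khin} with an extra factor $n$. Basu, Kothari and Midha \cite{BKM} found the norm of the Gaussian model for $1\ll q\ll\sqrt n$, and of its sparsification to at least $2^{Cq}n\log n$ terms. General universality theorems \cite{AGK,BvH,CDB} carry Gaussian results over to sums whose terms are small compared with a negative power of $n$. Finite variance gives no such smallness. It allows $H$ to contain $m$ terms of size $\alpha_m/\sqrt m$ for all dyadic $m\le n$ at once, where only $\sum\alpha_m^2$ is small. We therefore have to bound each of these groups without logarithmic loss, and then show that the bounds add in $\ell^2$. These two steps occupy \S\ref{moments} and \S\ref{indep}. The theorems are deduced in \S\ref{pf2} and \S\ref{pf1}.

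\begin{rem}
The counting in \S\ref{moments} is an entropy form of the Kleitman--Winston method \cite{KW}, with random conditioning as in the pinning lemma \cite{Mo,RT}. The model with independent commutation signs is due to Speicher \cite{Sp}. Operators on polynomials of bounded degree, which appear in \S\ref{indep}, are used for the Gaussian model in \cite{BKM,He}.
\end{rem}

\subsection{Further discussions}
Two questions are not settled here. For $q\ll\sqrt n$ the norm of $H$ diverges, and we expect \eqref{khin} to hold with $Cn/q^2$ in place of $C$. Also, we do not know the best logarithmic factor in part 3 of Theorem \ref{main1}.

\section{Moments of high order}\label{moments}

\subsection{Notations}
We may assume $a_0\le1$. The letter $C$ denotes constants that depend only on $a_0$ and may change from line to line.

Given signs $s_{ij}=s_{ji}$, let $\A$ be the $*$-algebra generated by finitely many self-adjoint involutions $u_j$ with $u_iu_j=s_{ij}u_ju_i$ for $i\ne j$. The ordered products $u_I$ form a basis. Let $\tau$ be the trace with $\tau(u_I)=\one_{I=\emptyset}$. The algebra acts on $L^2(\A,\tau)$ by left multiplication. We write $\|X\|$ for the operator norm and $\|X\|_k=\tau(|X|^k)^{1/k}$. The signs will be random, with one of two laws:
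\begin{itemize}
\item[(S)] $s_{ij}=(-1)^{|R_i\cap R_j|}$, with $R_j$ as in Theorem \ref{main2};
\item[(I)] the $s_{ij}$, $i<j$, are independent with mean $y\in[0,e^{-2a_0}]$.
\end{itemize}

We call the indices $j$ letters. For a word $w=w_1\cdots w_k$, put $b_w=\prod_x b_{w_x}$, $u_w=u_{w_1}\cdots u_{w_k}$ and $P_j=\{x:w_x=j\}$. The vector of multiplicities $(|P_j|)_j$ is the \emph{profile} of $w$, and $w$ is \emph{even} if all multiplicities are even. For $P,Q\subset[k]$ let
\[
\langle P,Q\rangle=\#\{(x,x')\in P\times Q: x\le x'\}\pmod 2 .
\]
This form is bilinear with respect to symmetric difference. It is symmetric on disjoint sets of even size. The graph $G(w)$ of an even word has the letters of $w$ as vertices, and $ij$ is an edge when $\langle P_i,P_j\rangle=1$.

\subsection{Basic properties}\label{basic}
\begin{itemize}
\item If $w$ is even, sorting its letters shows that $u_w$ is the scalar $\sigma(w)=\prod_{ij\in G(w)}s_{ij}$. Otherwise $\tau(u_w)=0$.
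\item Changing the signs of some generators is a trace-preserving automorphism. By convexity, $\|\sum z_ju_j\|\le\|\sum b_ju_j\|$ for real $z_j$ with $|z_j|\le b_j$. For complex $z_j$ this holds with a factor $2$.
\item If $X$ involves at most $m$ generators, then $\|X\|^k\le2^m\|X\|_k^k$.
\item Let $S=\sum b_ju_j$. Resampling $R_j$ in (S), or $(s_{ij})_{i<j}$ in (I), does not change $\|S-b_ju_j\|$. By the Efron--Stein inequality, $\operatorname{var}\|S\|\le2\|b\|_2^2$. So, to prove $\e\|S\|^2\le C\|b\|_2^2$, it suffices to prove $\|S\|\le C\|b\|_2$ with probability at least $1/4$.
\end{itemize}

Let $\nu_t$ be the law of a vector of independent bits with $\e(-1)^{x_j}=e^{-t}$, and let $|x|$ be the Hamming weight. For a graph $G$ with adjacency matrix $A$ over $\mathbb F_2$, define
\[
\beta_G(s,t)=\e_{x\sim\nu_s,\,x'\sim\nu_t}(-1)^{x^TAx'}=\e_{x\sim\nu_s}e^{-t|Ax|},\qquad \beta_G(t)=\beta_G(t,t).
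\]
The same formula with a separate rate for each bit shows, by symmetry, that this quantity is nonincreasing in every rate. In particular it cannot decrease when a vertex is deleted. Since $\nu_s*\nu_t=\nu_{s+t}$, bilinearity and a union bound give
\begin{equation}\label{rescale}
1-\beta_G(ht)\le h^2(1-\beta_G(t)),\qquad h=1,2,\dots
\end{equation}

\subsection{The moment bound}
We state three lemmas now and prove them in \S\ref{lemmas}. Call a graph \emph{$M$-homogeneous} if it has at most $M$ edges or at most $M$ non-edges.

\begin{lem}\label{count}
Let $\ell\ge2$ and $b_1,\dots,b_m>0$, with $\|b\|_2^2\le2$ and $\|b\|_\infty\le1/\ell$. Consider the even words of length $k$ in which each of the $m$ letters occurs between $2$ and $\ell$ times and whose graph is $M$-homogeneous. The sum of $b_w$ over these words is at most $(2+M/k)^{C_1k}$, where $C_1$ is an absolute constant.
\end{lem}

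\begin{lem}\label{decouple}
In model (S), every graph $G$ on a set $V$ of letters satisfies
\[
\Big|\e\prod_{ij\in G}s_{ij}\Big|\le C^{|V|}\beta_G(t_0)^{n/8},\qquad t_0=\tfrac14\sqrt{a_0/n}.
\]
\end{lem}

\begin{lem}\label{structure}
If $0<t\le1$ and $\beta_G(t)\ge\beta>0$, then the vertices of $G$ can be divided into at most $C/\beta$ classes, each inducing a $C\beta^{-3}t^{-2}$-homogeneous graph.
\end{lem}

For an even word put $\omega(w)=\beta_{G(w)}(t_0)^{n/8}$ in model (S), and $\omega(w)=y^{\#\text{edges of }G(w)}$ in model (I). In both cases $|\e\sigma(w)|\le C^k\omega(w)$ for $w$ of length $k$, and erasing all occurrences of a letter does not decrease $\omega$. Let $C_2=16+32C_1$ and $c_0=1/(2C_2)$. In model (S), an even integer $k$ is \emph{admissible} if $k\le c_0n$. In model (I), every even $k$ is admissible.

\begin{lem}\label{moment}
Let $k$ be admissible and $b_j\ge0$.\\
1. If $2\le\ell\le\sqrt k$, $\|b\|_2\le1$ and $\|b\|_\infty\le1/\ell$, then $\sum b_w\omega(w)\le C^k$, where the sum is over the even words of length at most $k$ with multiplicities at most $\ell$.\\
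2. The sum over all even words of length $k$ satisfies
\begin{equation}\label{ros}
\sum_w b_w\omega(w)\le C^k\big(\|b\|_2+\sqrt k\|b\|_\infty\big)^k .
\end{equation}
\end{lem}

\begin{proof}
1. Fix the set $V$ of letters of $w$, and put $b_j'=\max(b_j,k^{-1/2})$ for $j\in V$. Then $b'$ meets the hypotheses of Lemma \ref{count}, and $b_w\le b_w'\prod_{j\in V}kb_j^2$. Since
\begin{equation}\label{sumV}
\sum_V\prod_{j\in V}kb_j^2\le e^k,
\end{equation}
it suffices to bound $\sum b_w'\omega(w)$ for fixed $V$.

Consider the words with $e^{-Lk}<\omega(w)\le e^{-(L-1)k}$, where $L\ge1$ is an integer. In model (S) their graphs satisfy $\beta_G(t_0)\ge e^{-8Lk/n}$. Put $t=t_0\max(1,\lfloor\sqrt{n/(16Lk)}\rfloor)$. Then $t\le1$, $t^{-2}\le CLk$, and \eqref{rescale} gives $\beta_G(t)\ge\frac12e^{-8Lk/n}$. By Lemma \ref{structure}, the letters split into at most $K$ classes that are $M$-homogeneous, where
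\[
K=Ce^{8Lk/n},\qquad M=CLk\,e^{24Lk/n}.
\]
The length of the word and the classes of all letters and positions can be chosen in at most $(k+1)K^{2k}$ ways. Apply Lemma \ref{count} to the subword of each class. If these subwords have lengths $k_i$, concavity gives $\sum_i k_i\log(2+M/k_i)\le k\log(2+KM/k)$. So the words under consideration contribute at most
\[
\big(CL^{C_1}e^{-L+C_2Lk/n}\big)^k\le\big(CL^{C_1}e^{-L/2}\big)^k .
\]
In model (I) the graphs have at most $CLk$ edges, and the last bound holds with $K=1$. Now sum over $L$.

2. We may assume $k\ge4$, $\|b\|_2\le1$ and $\|b\|_\infty\le k^{-1/2}$. Choose the positions of the letters of multiplicity above $\sqrt k$, in at most $2^k$ ways. Suppose there are $k'$ such positions, carrying $v\le\sqrt k$ letters. They can be partitioned into $v$ blocks in at most $v^{k'}/v!$ ways, and summing the weights over the labels of the blocks gives at most $k^{v-k'/2}$. These letters therefore contribute at most $\sum_vk^v/v!\le e^k$. Erase them and use part 1.
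\end{proof}

\begin{lem}\label{subsets}
If $2m$ is admissible and $1\le t\le m$, then with probability at least $1-e^{-t}$,
\[
\max_{T\subset[m],\,|T|\le t}\Big\|\sum_{j\in T}u_j\Big\|\le C\sqrt{t\log(em/t)}.
\]
\end{lem}

\begin{proof}
Take $k=2\lceil t\log(em/t)\rceil$, so that $t\le k\le2m$. By \eqref{ros}, the $k$-th moment of the maximum is at most $(em/t)^t2^t(C\sqrt k)^k$. Apply Markov's inequality.
\end{proof}

\subsection{Proof of lemmas}\label{lemmas}

\subsubsection{Proof of Lemma \ref{count}}
We count the two kinds of homogeneous graphs separately. Let $\chi(P,Q)$ be the indicator of $\langle P,Q\rangle=1$ in the case of few edges, and of $\langle P,Q\rangle=0$ in the case of few non-edges. Then $\sum_{i\ne j}\chi(P_i,P_j)\le2M$. We write $\Ent$ for Shannon entropy.

The core of the proof is the following inequality. Let $\mu_j$, for $j$ in a subset of $[m]$, be probability measures on the subsets of $[k]$ of size between $2$ and $\ell$. Let $\Lambda=\sum_j\mu_j$, regarded as a measure on pairs $(j,P)$. Assume $\Lambda(x\in P)\le1$ for every $x$, and put $D=\iint\chi\,d\Lambda\,d\Lambda$. Then
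\begin{equation}\label{super}
\sum_j\big[\Ent(\mu_j)+\e_{\mu_j}|P|\,\log b_j\big]\le Ck\log(2+D/k).
\end{equation}
We prove it in Steps 1 and 2. All constants in this proof are absolute.

\emph{Step 1. Few points are unpredictable from both sides.}
For $s\ge0$, cut $[k]$ into consecutive windows of length $2^s$, the last one possibly shorter. For a window $W$, denote by $P_{<W}$, $P_{\le W}$, $P_{\ge W}$, $P_{>W}$ the corresponding parts of $P$. Conditional expectations are taken under $\mu_j$. Put
\[
f_W=\pr(P\cap W\ne\emptyset\mid P_{<W}),\qquad g_W=\pr(P\cap W\ne\emptyset\mid P_{>W}).
\]
Call $W$ \emph{free} for $(j,P)$ if $|P\cap W|=1$, $\max(f_W,g_W)\le1/2$ and $\min(f_W,g_W)\le1/\ell$. No window is free when $2^s\ge k$. We claim that at every scale $s$,
\begin{equation}\label{free}
\sum_W\Lambda(W\text{ is free})\le C(k^2D2^{-s})^{1/3}.
\end{equation}

Let $\iota_W$ indicate that $W$ is free and $f_W\le1/\ell$. Put $v_W=\int\iota_W\,d\Lambda\le2^s$, $v=\sum_Wv_W$, and
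\[
\phi_W=\e[\iota_W|P_{\le W}]+2\e[\iota_W|P_{<W}],\qquad
\gamma_W=\e[\iota_W|P_{\ge W}]+2\e[\iota_W|P_{>W}].
\]
Draw $(j,P)$ from the measure $\e[\iota_W|P_{\le W}]\,d\Lambda$, of mass $v_W$. Then draw $P'$ from $\mu_j$, conditioned to miss $W$ and to agree with $P$ on the left of $W$. Since $f_W\le1/2$, the distribution of $P'$ has density at most $2\e[\iota_W|P_{<W}]$ with respect to $\Lambda$. Independently, draw $Q,Q'$ in the same way with left and right exchanged.

Write $P\cap W=\{x\}$ and $Q\cap W=\{x'\}$. The points $x$ and $x'$ have the same distribution, so the event $x\le x'$ has mass at least $v_W^2/2$. Apart from $x$, the set $P\triangle P'$ lies to the right of $W$. Apart from $x'$, the set $Q\triangle Q'$ lies to the left of $W$. On this event, therefore,
\[
\langle P,Q\rangle+\langle P',Q\rangle+\langle P,Q'\rangle+\langle P',Q'\rangle=\langle P\triangle P',Q\triangle Q'\rangle=1 .
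\]
Both values $0$ and $1$ occur among the four terms, so $\chi=1$ for one of the four pairs. Hence $v_W^2/2\le\iint\chi(P,Q)\phi_W(P)\gamma_W(Q)\,d\Lambda\,d\Lambda$. Summing over $W$ and using Cauchy--Schwarz,
\begin{equation}\label{cs}
\Big(\frac12\sum_Wv_W^2\Big)^2\le D\sum_{W,W'}\int\phi_W\phi_{W'}\,d\Lambda\int\gamma_W\gamma_{W'}\,d\Lambda .
\end{equation}
On the diagonal, $\int\phi_W^2\le9\cdot2^s$ and $\sum_W\int\gamma_W^2\le9v$. If $W$ is to the left of $W'$, conditioning on $P_{<W'}$ gives $\int\phi_W\phi_{W'}\le9\cdot2^s/\ell$. Moreover,
\[
\sum_{W<W'}\int\gamma_W\gamma_{W'}=3\sum_{W<W'}\int\iota_W\gamma_{W'}\le9\ell v ,
\]
because $\sum_W\iota_W\le\ell$. So the right side of \eqref{cs} is at most $CD2^sv$. For $2^s<k$ there are at most $2k2^{-s}$ windows, whence $\sum v_W^2\ge2^sv^2/(2k)$. It follows that $v^3\le Ck^2D2^{-s}$. Free windows with $g_W\le1/\ell$ are treated by exchanging the roles of $\phi$ and $\gamma$. This proves \eqref{free}.

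\emph{Step 2. Coding in both directions.}
Let $W_s(x)$ be the window of scale $s$ containing $x$. For $x\in P$, let $s(x)$ be the least $s$ such that $W_s(x)$ is not free. Since $\int|P|\,d\Lambda\le k$, \eqref{free} gives
\begin{equation}\label{scales}
\int\sum_{x\in P}s(x)\,d\Lambda\le\sum_{s\ge0}\min\big(k,\,C(k^2D2^{-s})^{1/3}\big)\le Ck\log(2+D/k).
\end{equation}
The quantity
\[
r_x=b_j^2+\sum_{s\ge0}4^{-s}\big(f_{W_s(x)}+\one[P\text{ meets }W_s(x)\cap[1,x)]\big)
\]
depends only on $j$ and $P\cap[1,x)$. Compare $\mu_j$ with the law that scans $[k]$ from the left and includes $x$ with probability $r_x/(1+r_x)$. Relative entropy is nonnegative, so
\[
\Ent(\mu_j)\le\e\sum_{x\in P}\log\frac1{r_x}+\e\sum_{x\in[k]}r_x\le\e\sum_{x\in P}\log\frac1{r_x}+kb_j^2+4\e|P| .
\]
The same holds for the mirror image $r_x'$, defined with $g_W$.

Let $x\in P$, $s=s(x)$ and $W=W_s(x)$. If $|P\cap W|\ge2$ or $\max(f_W,g_W)>1/2$, then $r_xr_x'\ge4^{-s}b_j^2/2$. Otherwise $f_W,g_W>1/\ell\ge b_j$, and $r_xr_x'\ge16^{-s}b_j^2$. In both cases $\log(b_j^2/(r_xr_x'))\le\log2+s(x)\log16$. Adding the two entropy bounds and using \eqref{scales}, we obtain \eqref{super}.

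\emph{Step 3. Revealing the letters.}
Let $Z>0$ be the sum to be estimated, and choose $w$ with probability $b_w/Z$. Let $T\subset[m]$ contain each letter independently with probability $\lambda$, write $P_T=(P_i)_{i\in T}$, and set
\[
F(\lambda)=\sum_j\big[\e_T\Ent(P_j\mid P_{T\setminus\{j\}})+\e|P_j|\,\log b_j\big].
\]
Differentiating $\e_T\Ent(P_T)$ once and twice in $\lambda$ gives
\[
\log Z=\int_0^1F(\lambda)\,d\lambda,\qquad -F'(\lambda)=\sum_{i\ne j}\e_TI(P_i;P_j\mid P_{T\setminus\{i,j\}})\ge0,
\]
where $I$ is mutual information.

Condition on $T$ and $P_T$, and let $\mu_j$ be the conditional law of $P_j$ for $j\notin T$. The sets $P_j$ are disjoint, so \eqref{super} applies. Under this conditioning, the variational formula for relative entropy gives, for $i\ne j$,
\[
I(P_i;P_j)+\e\chi(P_i,P_j)\ge-\log\iint e^{-\chi}\,d\mu_i\,d\mu_j\ge\frac12\iint\chi\,d\mu_i\,d\mu_j .
\]
The terms $i=j$ contribute at most $m\le k$ to $D$. Hence $\e D\le k+4M-2F'(\lambda)$. The left side of \eqref{super} has mean $(1-\lambda)F(\lambda)$. By Jensen's inequality there is a constant $C'$ such that $Y=F/(C'k)$ satisfies
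\[
e^{Y}\le U-2C'Y'\quad\text{on }[0,\tfrac12],\qquad U=3+4M/k .
\]
On this interval, $e^Y\ge2U$ implies $(e^{-Y})'\ge1/(4C')$. Since $Y$ is nonincreasing, we get $e^{Y(\lambda)}\le\max(2U,8C'/\lambda)$ for all $\lambda\in(0,1]$. Integration yields $\log Z\le Ck\log(2+M/k)$. \qed

\subsubsection{Proof of Lemma \ref{decouple}}
Identify subsets of $[n]$ with vectors in $\mathbb F_2^n$. We use the following estimate, established in the proof of \cite[Lemma 5]{FTW}: for $R$ uniform in $I_n$,
\[
|\e(-1)^{z\cdot R}|\le\exp\Big(-\frac q{2n}\min(|z|,n-|z|)\Big).
\]
So, for any $t\le q/n$, the Fourier transform $\varphi$ of the sum of two independent copies of $R$ satisfies
\begin{equation}\label{kraw}
0\le\varphi(z)\le e^{-t|z|}+e^{-t(n-|z|)}=\e_{Y\sim\nu_t}\big[(1+(-1)^{|Y|})(-1)^{z\cdot Y}\big].
\end{equation}
Split $V$ into $V_1$ and $V_2$. Two applications of Cauchy--Schwarz remove the edges inside each part:
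\[
\Big|\e\prod_{ij\in G}s_{ij}\Big|^4\le\e(-1)^{\sum_{i\in V_1,j\in V_2}A_{ij}X_i\cdot Y_j},
\]
where the $X_i,Y_j$ are independent with Fourier transform $\varphi$. Integrate out the $Y_j$ and apply \eqref{kraw} to each factor. For fixed $Y$, the expectation over $X$ is nonnegative, so we may then bound each $1+(-1)^{|Y_j|}$ by $2$. This replaces the law of the $Y_j$ by $\nu_t$ at the cost of $2^{|V_2|}$. Do the same for the $X_i$. The $n$ coordinates are now independent, and
\begin{equation}\label{bip}
\Big|\e\prod_{ij\in G}s_{ij}\Big|^4\le2^{|V|}\big(\e(-1)^{x^TAx'}\big)^n,
\end{equation}
where $x$ and $x'$ have law $\nu_t$ on $V_1$ and $V_2$ respectively and vanish elsewhere.

Take $t=4t_0$, and choose the splitting uniformly at random. Then $x\sim\nu_s$ on $V$, where $e^{-s}=(1+e^{-t})/2$, so that $t_0\le s\le2t_0$. Given $x$, the vertices with $x_j=0$ lie in $V_2$ independently with probability at least $1/2$. The average of $\e(-1)^{x^TAx'}$ is therefore at most
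\[
\e e^{-s(|Ax|-|x|)}\le\beta_G(s,2s)^{1/2}(\e e^{2s|x|})^{1/2}\le\beta_G(t_0)^{1/2}e^{C|V|/n}.
\]
Insert into \eqref{bip} a splitting that is no worse than the average. \qed

\subsubsection{Proof of Lemma \ref{structure}}
Put $\Delta=2/(\beta t)$ and $h=\lceil1/t\rceil$. For $x\sim\nu_t$ we have $\pr(|Ax|\le\Delta)\ge\beta/2$. Represent each vertex by its column of $A$. Let $U$ be a maximal set of vertices such that every Hamming ball of radius $\Delta$ contains at most $h$ of them.

Realize $x$ as the parity of a Poisson process with intensity $t/2$ per vertex. If the process has points in $U$, one of them may be taken uniform in $U$ and independent of all the others. Hence
\[
\beta/2\le e^{-t|U|/2}+h/|U|\le4/(t|U|).
\]
So $|U|\le8/(\beta t)$, and $U$ can serve as one class.

Call a ball of radius $\Delta$ full if it contains $h$ vertices of $U$. By maximality, every vertex outside $U$ lies in a full ball. A maximal disjoint family of full balls has at most $8/\beta$ members, and each vertex $j\notin U$ is within $3\Delta$ of the center $c$ of one of them. Group these vertices according to $c$ and the bit $c_j$.

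On each resulting class $V'$, the matrix $A$ is the sum of a constant matrix and a symmetric matrix $B$ whose columns have weights $d_j\le3\Delta$. It remains to bound $\Sigma=\sum d_j$, which we may assume positive. Let $s=1/(12\Delta)\le t$, and let $x\sim\nu_s$ on $V'$. The mean $\mu=\frac12\sum(1-e^{-sd_j})$ of $|Bx|$ lies between $s\Sigma/4$ and $|V'|/8$. By Efron--Stein, its variance is at most $\frac s2\sum d_j^2\le6\Delta\mu$. When $|Bx|$ is within $\mu/2$ of $\mu$, both $|Bx|$ and $|V'|-|Bx|$ are at least $\mu/2$. By monotonicity and Chebyshev's inequality,
\[
\beta\le\beta_{G[V']}(s,t)\le24\Delta/\mu+e^{-t\mu/2}\le25\Delta/\mu .
\]
Thus $\Sigma\le4\mu/s\le C\Delta^2/\beta\le C\beta^{-3}t^{-2}$. \qed

\section{Independent signs}\label{indep}
In this section we work in model (I) and prove the following.

\begin{lem}\label{allscales}
For every finite real sequence $b$, we have $\|\sum b_ju_j\|\le C\|b\|_2$ with probability at least $1/2$.
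\end{lem}

We add the letters in dyadic blocks, starting with the largest weights. The point is to show that a block of Euclidean norm $\alpha$ raises our bound on the spectrum by $O(\alpha^2)$ rather than $O(\alpha)$.

Let $\A_r$ be the algebra generated by the $u_j$ with $j<2^{r+1}$. For $j\ge2^{r+1}$, conjugation by $u_j$ is an automorphism $\theta_j$ of $\A_r$ that multiplies the generators by independent signs of mean $y$. Its expectation is the map $\Gamma:u_I\mapsto y^{|I|}u_I$.

\subsection{Compression by a projection}
In this subsection $k=2^{r+2}$. We condition on the signs inside $\A_r$ and fix a projection $p\in\A_r$. Let $B=\sum_{j\ge k/2}b_ju_j$ be a finite sum.

\begin{lem}\label{gain}
Suppose $\|b\|_2\le1$ and $0\le b_j\le\sqrt{2/j}$. Let $h\ge2$ be an integer with $h^{12}\le k$ and $\|\Gamma(p)\|\le e^{-h^7}$. Then $\|pBp\|_k\le Ch^{-1/4}$ with probability at least $1-3e^{-\sqrt k}$.
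\end{lem}

\begin{proof}
For a word $w$ put $p_i=\theta_{w_1}\cdots\theta_{w_i}(p)$ and $X_i=p_1\cdots p_i$. Then $\tau(u_{w_1}p\cdots u_{w_k}p)$ vanishes unless $w$ is even, in which case it equals $\sigma(w)\tau(X_k)$. The two factors depend on disjoint sets of signs, so they are independent. The sequence $\tau(X_iX_i^*)=\tau(X_{i-1}p_iX_{i-1}^*)$ is nonincreasing. At the first occurrence of a letter, averaging over its automorphism gains a factor $\|\Gamma(p)\|$. So, if $w$ has $v$ distinct letters,
\begin{equation}\label{fresh}
\e|\tau(X_k)|^2\le e^{-h^7v}.
\end{equation}

Write $B=B'+B''$, where $B'$ contains the letters $j\le hk$. Expand $\tau((pB'p)^k)=\sum_{\mathbf l}c_{\mathbf l}$ according to profiles $\mathbf l$. There are at most $(2eh)^k$ of them. By Lemma \ref{subsets}, with probability at least $1-e^{-\sqrt k}$, every subsum of $B'$ with at most $k/h^6$ terms has norm at most $Ch^{-2}$. If $\mathbf l$ has support $T$, then $c_{\mathbf l}$ is a Fourier coefficient of $\tau((p\sum_{j\in T}z_jb_ju_j)^k)$ on the torus $|z_j|=1$. On the above event, $|c_{\mathbf l}|\le(Ch^{-2})^k$ whenever $|T|\le k/h^6$.

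For the other profiles, expand $|c_{\mathbf l}|^2$ over pairs of even words and note that $\sigma(w)\sigma(w')=\sigma(ww')$. By \eqref{fresh} and \eqref{ros} at length $2k$, we get $\e|c_{\mathbf l}|^2\le(Ce^{-h})^k$. Markov's inequality now gives $\|pB'p\|_k\le C/h$ with probability at least $1-e^{-\sqrt k}-e^{-k}$.

Next consider $\e\tau((pB''p)^k)$. Words with $v\ge k/4$ contribute at most $(Ce^{-h^7/8})^k$, by \eqref{fresh} and \eqref{ros}. An even word whose set $V$ of letters has fewer than $k/4$ elements satisfies
\[
b_w\le(2/h)^{k/4}\,k^{-k/2}\prod_{j\in V}kb_j^2 ,
\]
because $kb_j^2\le2/h$. Use \eqref{ros} with the constant weights $k^{-1/2}$ on $V$, and then \eqref{sumV}. These words contribute at most $(Ch^{-1/4})^k$. So $\|pB''p\|_k\le Ch^{-1/4}$ with probability at least $1-e^{-k}$.
\end{proof}

Let $\eta_j$, $j\ge k/2$, be auxiliary independent uniform signs. Let $\mathcal P_d$ be the Hilbert space of $L^2(\A,\tau)$-valued polynomials of degree at most $d$ in $\eta$. Denote by $\widehat B$ the compression to $\mathcal P_d$ of multiplication by $\sum b_j\eta_ju_j$.

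\begin{lem}\label{lowdeg}
If $d\le k/2$, then $\|p\widehat Bp\|\le5\|pBp\|_k$.
\end{lem}

\begin{proof}
Write $(pBp)^{k/2}=\sum_{|I|\le k/2}u_Ic_I$, with $c_I\in\A_r$ and $I$ a set of letters of $B$. Then $\sum\|c_I\|^2\le2^{k/2}\|pBp\|_k^k$. The operator $Y=p(\sum b_j\eta_ju_j)p$ satisfies $Y^{k/2}=\sum\eta_Iu_Ic_I$. Given a unit vector $\phi=\sum\eta_I\phi_I$ in $\mathcal P_d$, form the scalar polynomials $f=\sum\|c_I\|\eta_I$ and $g=\sum\|\phi_I\|\eta_I$. Compare Fourier coefficients and use Bonami's inequality $\|f\|_4\le3^{\deg f/2}\|f\|_2$ \cite{Bo}:
\[
\|Y^{k/2}\phi\|^2\le\|fg\|_2^2\le\|f\|_4^2\|g\|_4^2\le3^k2^{k/2}\|pBp\|_k^k .
\]
By Jensen's inequality, the left side is at least $|\langle\phi,Y\phi\rangle|^k$.
\end{proof}

\subsection{Proof of Lemma \ref{allscales}}
Let $r_0$ be a large constant. The constants $C$ in Steps 1--3 do not depend on it. Assume $b_1\ge b_2\ge\dots\ge0$ and $\|b\|_2=1/2$. The letters $j<2^{r_0+1}$ contribute a bounded amount, so we discard them. Put $\alpha_r=\max(2^{r/2}b_{2^r},1/r)$ for the finitely many $r>r_0$ with $b_{2^r}>0$. Then $\sum\alpha_r^2\le1$. For $r_0\le r\le l$ define
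\[
B_{r,l}=\sum_{r<i\le l}\alpha_i2^{-i/2}\sum_{2^i\le j<2^{i+1}}u_j,\qquad
\alpha_{r,l}^2=\sum_{r<i\le l}\alpha_i^2,\qquad A_l=B_{r_0,l}.
\]
The norm is monotone in the weights, so it suffices to bound all $\|A_l\|$. Let $z_l=K\alpha_{r_0,l}^2$, where $K\le Cr_0^2$ is chosen in Step 2. Let
\[
p_{l,r_0}=1,\qquad p_{l,t}=\one[z_l-A_l<t^{-2}]\quad(r_0<t\le l).
\]
We prove by induction on $l$ that
\begin{equation}\label{hyp}
\|A_l\|\le z_l,\qquad\|\Gamma(p_{l,t})\|\le e^{-t^{112}}\quad(r_0<t\le l).
\end{equation}
This is trivial for $l=r_0$.

\emph{Step 1. The good event.}
Put $\delta_{r_0}=C$ and $\delta_t=Ct^{-4}$ for $t>r_0$. With probability at least $1/2$, the following holds for every $r\ge r_0$ at which \eqref{hyp} is true:
\begin{equation}\label{good}
\|p_{r,t}B_{r,l}\,p_{r,t}\|_{2^{r+2}}\le\delta_t\alpha_{r,l}\qquad\text{for all }l>r,\ r_0\le t\le r .
\end{equation}
Indeed, for one triple $(r,l,t)$ the failure probability is at most $3\exp(-2^{r/2})$. This follows from \eqref{ros} if $t=r_0$, and from Lemma \ref{gain} with $h=t^{16}$ otherwise. The left side of \eqref{good} is nondecreasing in $l$, as one sees by averaging over a sign change of the later generators. Also $1/(r+1)\le\alpha_{r,l}\le1$. At the cost of a factor $2$, it therefore suffices to treat the largest $l$ in each dyadic range of $\alpha_{r,l}$. This leaves $O(r^2)$ events for each $r$, and a union bound applies when $r_0$ is large.

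The rest of the argument is deterministic. Assume that \eqref{hyp} holds at all levels $r<l$.

\emph{Step 2. The norm.}
Fix $r_0\le r<l$, and write $\alpha=\alpha_{r,l}$ and $p_t=p_{r,t}$. Let $Y$ be a self-adjoint operator on a Hilbert space on which $\A_r$ acts. Suppose $\|p_tYp_t\|\le5\delta_t\alpha$ for $r_0\le t\le r$. We claim that
\begin{equation}\label{shell}
Y\le(1-y)(z_r-A_r)+K_1\alpha^2,\qquad K_1=Cr_0^2 .
\end{equation}
For a unit vector $\phi$ put $x_t=\|(p_t-p_{t+1})\phi\|$. Telescoping $\langle\phi,p_tYp_t\phi\rangle$ gives
\begin{align*}
\langle\phi,Y\phi\rangle&\le10\alpha\sum_{t=r_0}^{r-1}\delta_tx_t+5\alpha\delta_r\\
&\le(1-y)\sum_{t=r_0}^{r-1}\frac{x_t^2}{(t+1)^2}+\frac{25\alpha^2}{1-y}\sum_{t\ge r_0}(t+1)^2\delta_t^2+5(r+1)\delta_r\alpha^2 .
\end{align*}
We have $z_r-A_r\ge0$, and $z_r-A_r\ge(t+1)^{-2}$ on the range of $p_t-p_{t+1}$. This proves \eqref{shell}. The constant $K_1$ does not depend on $K$, and we set $K=(K_1+3)/(1-y)$.

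Take $r=l-1$ and $Y=B_{r,l}$. The algebra $\A_l$ has fewer than $2^{r+2}$ generators, so \eqref{good} gives $\|p_tYp_t\|\le2\delta_t\alpha$. By \eqref{shell}, $A_l\le z_r+K_1\alpha^2\le z_l$. The spectrum of $A_l$ is symmetric, so $\|A_l\|\le z_l$.

\emph{Step 3. The projections.}
Fix $r_0<t\le l$. Put $r=t-1$, $\alpha=\alpha_{r,l}\ge1/t$ and $d=\lfloor2^{r/4}\rfloor$, and write $B=B_{r,l}=\sum b_j'u_j$. Let $\xi_j$ be auxiliary independent signs of mean $y$, and let
\[
A(\xi)=A_r+\sum b_j'\xi_ju_j .
\]
This is the image of $A_l$ under an automorphism, so $\|A(\xi)\|\le z_l$.

Identify $L^2(\xi)$ with $L^2(\eta)$ by sending the orthonormal basis $1,(\xi_j-y)/\sqrt{1-y^2}$ to $1,\eta_j$ in each coordinate. This preserves degrees. Multiplication by $\xi_j$ becomes $y+\sqrt{1-y^2}\,\eta_j-2y\Pi_j$, where $\Pi_j$ projects onto the monomials containing $\eta_j$. The compression of $A(\xi)$ to $\mathcal P_d$ is therefore
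\[
yA_l+(1-y)A_r+\sqrt{1-y^2}\,\widehat B-2y\sum b_j'\Pi_ju_j .
\]
The last term has norm at most $2d\,2^{-r/2}\le t^{-2}$. By \eqref{good} and Lemma \ref{lowdeg}, inequality \eqref{shell} applies to $Y=\sqrt{1-y^2}\,\widehat B$. So the compression is at most
\[
yz_l+(1-y)z_r+K_1\alpha^2+t^{-2}=z_l-3\alpha^2+t^{-2}\le z_l-2t^{-2}.
\]
The nonnegative operator $z_l+A(\xi)$ raises degrees by at most one. Applied $d$ times to a constant vector, it does not leave $\mathcal P_d$. Hence $\e_\xi(z_l+A(\xi))^{2d}\le(2z_l-2t^{-2})^{2d}$, and
\[
\big\|\e_\xi\one[z_l-A(\xi)<t^{-2}]\big\|\le\Big(\frac{2z_l-2t^{-2}}{2z_l-t^{-2}}\Big)^{2d}\le\exp\Big(-\frac d{Kt^2}\Big).
\]
Averaging further over the sign changes of the generators of $\A_r$ produces $\Gamma(p_{l,t})$ and does not increase the norm. Since $K\le Ct^2$, the last bound is below $e^{-t^{112}}$ for all $t>r_0$ once $r_0$ is large. This proves \eqref{hyp}, and so $\|A_l\|\le K$ for all $l$. \qed

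\section{Proof of Theorem \ref{main2}}\label{pf2}
We need two more lemmas about model (S). The first handles weights spread over a polynomial range. The second reduces the largest weights to model (I).

\begin{lem}\label{poly}
Let $4m$ be admissible, and let $S=\sum_{j\le m}b_ju_j$ with $\|b\|_2\le1$ and $0\le b_j\le m^{-2/5}$. Then $\e\|S\|^2\le C$.
\end{lem}

\begin{proof}
We may assume that $m$ is large. Let $k=2m$, and expand $\tau(S^k)=\sum c_{\mathbf l}$ according to profiles. There are at most $2^{k+m}$ of them. For a given profile, let $T$ be the set of letters of multiplicity above $m^{2/5}/2$, and let $k'$ be their total multiplicity. Then $|T|\le4m^{3/5}$.

By Lemma \ref{subsets}, with probability at least $3/4$, all subsums of $S$ with at most $4m^{3/5}$ terms have norm at most $m^{-1/20}$. On this event, apply Cauchy's estimate to $\tau((\sum z_jb_ju_j)^k)$, with $|z_j|=m^{1/20}$ on $T$ and $|z_j|=1$ elsewhere. It gives $|c_{\mathbf l}|\le m^{-k'/20}(2\|S\|+2)^k$. Since $\|S\|^k\le2^m\tau(S^k)$,
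\[
\|S\|^k\le\big(8e^{-10}(\|S\|+1)\big)^k+2^m\sum_{\mathbf l:\ k'\le200k/\log m}|c_{\mathbf l}| .
\]
For a profile in the last sum, $\e|c_{\mathbf l}|^2\le C^k\sum b_{ww'}\omega(ww')$, where $w,w'$ run over the even words with this profile. The letters of $T$ in $ww'$ contribute a factor of at most $2^{2k}\|b\|_1^{2k'}\le4^km^{k'}\le C^k$. Erase them, and apply part 1 of Lemma \ref{moment} at length $2k$ with $\ell=m^{2/5}$. We get $\e|c_{\mathbf l}|^2\le C^k$.

Thus $\|S\|\le8e^{-10}(\|S\|+1)+C$ with probability at least $1/2$. The variance bound in \S\ref{basic} finishes the proof.
\end{proof}

\begin{lem}\label{couple}
Let $m=\lfloor n^{1/100}\rfloor$. The law of $(s_{ij})_{i<j\le m}$ in model (S) is within total variation $o(1)$ of model (I) for a suitable $y$, uniformly in $q$.
\end{lem}

\begin{proof}
Suppose $q^2/n>m^3$. Given a graph on $[m]$ with at least one edge, use \eqref{bip} with $t=q/n$ and a splitting that separates this edge. By monotonicity, $\e(-1)^{x^TAx'}\le1-\frac12(1-e^{-t})^2\le e^{-t^2/8}$. Every nontrivial Fourier coefficient of the law is therefore at most $2^me^{-m^3/32}$ in modulus. There are fewer than $2^{m^2}$ of them, so we can take $y=0$.

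Suppose $q^2/n\le m^3$. Condition on $R_1,\dots,R_{j-1}$, and let $U$ be their union. Generate $R_j$ by drawing $q$ independent uniform points and redrawing the repeated ones. The redrawing affects $U$ with probability at most $Cq^2|U|/n^2$. Replacing the binomial number of points in $U$ by a Poisson number costs at most $q|U|^2/n^2$. So $R_j\cap U$ is within $Cm^2q^3/n^2$ of a Poisson process of intensity $q/n$ on $U$.

The restrictions of this process to the sets $R_i$ can be coupled with independent Poisson processes, with error at most $C\frac qn\sum_{i<i'<j}|R_i\cap R_{i'}|$. This error has mean at most $Cm^2q^3/n^2$. The signs given by the independent processes have mean $y=e^{-2q^2/n}$. The total error over all $j$ is at most $Cm^3q^3/n^2\le Cm^{8}n^{-1/2}=o(1)$.
\end{proof}

Now we prove \eqref{khin}. It always holds with the constant $L_n$, so we may assume that $n$ is large. Normalize so that $b_1\ge b_2\ge\dots\ge0$ and $\|b\|_2=1$. Then $b_j\le j^{-1/2}$. Put $m_0=\lfloor c_0n/4\rfloor$ and $m_{i+1}=\lfloor m_i^{4/5}\rfloor$, so that $m_{21}\le n^{1/100}$.

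Let $S_0$ be the sum of the matrices $b_j\epsilon_j\Psi_{R_j}$ with $j>m_0$. Only even words survive the average over the $\epsilon_j$. With $k=2m_0$, \eqref{ros} gives $\e\|S_0\|^k\le\e\Tr S_0^k\le L_nC^k$. Hence $\e\|S_0\|^2\le C$.

The other terms may be estimated in $\A$, since $u_j\mapsto\epsilon_j\Psi_{R_j}$ is a $*$-representation and thus a contraction. Lemma \ref{poly} applies to each of the $21$ ranges $m_{i+1}<j\le m_i$. For $j\le m_{21}$, use Lemmas \ref{couple} and \ref{allscales} and the variance bound. The triangle inequality gives \eqref{khin}.

For the assertion about $H$, the lower bound follows from $L_n^{-1}\Tr H^2=N^{-1}\sum J_R^2$. For the upper bound we may assume that $J$ is symmetric, at the cost of a constant factor. Take independent copies $J_{R,i}$ of $J$ and independent Poisson variables $M_R$ of mean $1$. Put
\[
X=\sum_R\sum_{i\le M_R}J_{R,i}\Psi_R .
\]
Then $X$ has the law of $\sum_{j\le M}|J_j|\epsilon_j\Psi_{R_j}$, where $M$ is Poisson of mean $N$ and the $J_j$ are independent copies of $J$. By \eqref{khin}, $\e\|X\|^2\le CN\e J^2$. The conditional expectation of $X$ given $(J_{R,1})_R$ is $(1-e^{-1})\sum_RJ_{R,1}\Psi_R$. Jensen's inequality completes the proof. \qed

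\section{Proof of Theorem \ref{main1}}\label{pf1}

\subsection{Global density}
Assume $\e J=0$ and $\e J^2=1$. Let $J^K=J\one_{|J|\le K}-\e J\one_{|J|\le K}$, and let $\sigma_K^2$ be its variance, which tends to $1$ as $K\to\infty$. Let $H^K$ and $\rho_n^K$ be the corresponding Hamiltonian and eigenvalue distribution.

Since $\sum_n1/N<\infty$, averages of a bounded function of the couplings converge almost surely. Together with \cite[Theorem 1]{FTW}, this shows that $\rho_n^K$ converges almost surely, weakly and in second moment, to the dilation of $\rho_\infty$ by $\sigma_K$. So it converges in $W_2$. The Hoffman--Wielandt inequality gives
\[
W_2(\rho_n,\rho_n^K)^2\le\frac1N\sum_R(J_R-J_R^K)^2\le\frac2N\sum_RJ_R^2\one_{|J_R|>K}+2\e J^2\one_{|J|>K}.
\]
The right side tends to $4\e J^2\one_{|J|>K}$ in probability, and almost surely if $N^{-1}\sum J_R^2\to1$ almost surely. Let $K\to\infty$. Conversely, convergence in $W_2$ forces the second moment $N^{-1}\sum J_R^2$ of $\rho_n$ to tend to $1$. This proves part 1.

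\subsection{Extreme eigenvalues}
Keep these assumptions and let $a>0$. Then $N\ge2^{q}\ge e^{c\sqrt n}$ for some $c>0$. Take $K=N^{1/4}$. Theorem \ref{main2} gives
\begin{equation}\label{tail}
\e\|H-H^K\|^2\le C\,\e J^2\one_{|J|>N^{1/4}}\to0 .
\end{equation}

We compare $H'=H^K/\sigma_K$ with the Gaussian Hamiltonian $H^G$ by Lindeberg's method, as in \cite{AGK,CDB}. The function $\Phi(H)=n^{-2}\log\Tr e^{n^2H}$ lies between $\lambda_{\max}(H)$ and $\lambda_{\max}(H)+1/n$. By Duhamel's formula and H\"older's inequality, its $i$-th derivative in one coupling is $O(n^{2i-2}N^{-i/2})$ for $1\le i\le3$. The couplings of $H'$ have mean $0$, variance $1$ and third absolute moment $O(N^{1/4})$. Replace them one at a time by Gaussians inside a smooth step function of $\Phi$. For $\varepsilon>0$ and large $n$, this gives
\[
\pr(\lambda_{\max}(H')>E_a+3\varepsilon)\le\pr(\lambda_{\max}(H^G)>E_a+\varepsilon)+C_\varepsilon n^4N^{-1/4}.
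\]
The right side is summable by \cite{He}. The same applies to $-H'$, so $\limsup\|H^K\|\le E_a$ almost surely. By \eqref{tail}, $\pr(\|H\|>E_a+\varepsilon)\to0$. By part 1, every open subinterval of $[-E_a,E_a]$ contains an eigenvalue with probability tending to $1$. This proves \eqref{strong} in probability.

Under the hypothesis of part 3,
\[
\sum_n\e J^2\one_{|J|>N^{1/4}}\le C\,\e J^2\log^2(2+|J|)<\infty .
\]
So $\|H-H^K\|\to0$ and $N^{-1}\sum J_R^2\one_{|J_R|>K}\to0$ almost surely. The variance of $N^{-1}\sum J_R^2\one_{|J_R|\le K}$ is at most $N^{-1/2}$, which is summable. Hence $N^{-1}\sum J_R^2\to1$ almost surely, and both limits in \eqref{strong} are almost sure.

\subsection{Necessity}
Suppose that \eqref{strong} holds in probability. Then $\|H\|$ is bounded in probability, so the second moment $N^{-1}\sum J_R^2$ of $\rho_n$ tends to $1$. By the law of large numbers for nonnegative variables, $\e J^2=1$.

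Let $H_0=N^{-1/2}\sum_R\Psi_R$. By Theorem \ref{main2}, $\|H-(\e J)H_0\|$ is bounded in probability. To conclude that $\e J=0$, it remains to show that $\|H_0\|\to\infty$.

Put $r=q/2$ and $\Omega=\sum_{i<j}e_i\wedge e_j$. An antisymmetric matrix of even size with all entries above the diagonal equal to $1$ has Pfaffian $1$. Hence $\Omega^{\wedge r}/r!=\sum_{i_1<\dots<i_q}e_{i_1}\wedge\dots\wedge e_{i_q}$. The matrix of $\Omega$ is skew-circulant, with eigenvalues $\pm i\mu_j$, where
\[
\mu_j=\cot\frac{(2j-1)\pi}{2n},\qquad1\le j\le n/2 .
\]
The identification of the exterior algebra with the Clifford algebra commutes with orthogonal changes of basis. Bringing $\Omega$ to normal form, we obtain
\[
H_0=\sum_{T\subset[n/2],\,|T|=r}c_T\prod_{j\in T}\big(i\tilde\psi_{2j-1}\tilde\psi_{2j}\big),\qquad c_T=N^{-1/2}\prod_{j\in T}\mu_j ,
\]
for a new family of Majorana fermions $\tilde\psi_j$. The involutions $i\tilde\psi_{2j-1}\tilde\psi_{2j}$ have a common eigenvector with eigenvalue $1$, and $\sum c_T^2=L_n^{-1}\Tr H_0^2=1$. The largest coefficient is $c_{[r]}$, so
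\[
\|H_0\|\ge\sum_Tc_T\ge1/c_{[r]} .
\]
Since $r\le n/4$, the ratio $\mu_j/\mu_r$ is bounded below by a positive absolute constant for $r\le j\le3r/2$. Keeping only the sets $T=[r-1]\cup\{j\}$ in $\sum c_T^2=1$ gives $c_{[r]}^2\le C/r$. As $r\to\infty$, we conclude that $\|H_0\|\to\infty$. \qed

\end{document}
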